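\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{la}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{notat}[thm]{Notation}

\newcommand{\scr}[1]{\ensuremath{\mathcal{#1}}}
\newcommand{\cp}[1]{\ensuremath{\mathrm{CP}_{#1}}}
\newcommand{\emp}{\varnothing}
\newcommand{\sq}[1]{\ensuremath{\langle#1\rangle}}

\title[Construction Principles and Freeness]{Construction Principles
and Freeness,\\ a Strict Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every positive integer $n$, we construct a variety with two
operations that satisfies the construction principle \cp{n} but not
\cp{n+1}. This proves a conjecture of Mekler and Shelah, who settled
the case $n=1$. Combined with their consistency theorem, it shows that
a variety can have essentially non-free almost free algebras of
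cardinalities $\aleph_1,\dots,\aleph_n$ and none of cardinality
$\aleph_{n+1}$.
\end{abstract}

\maketitle

\section{Introduction}

Varieties in this paper are equational classes of one-sorted algebras
in a countable language. We write $*$ for the free product and
$F(\omega)$ for the free algebra of countably infinite rank. A
\emph{basis} of an algebra is a free generating set, and a subset of a
basis is called \emph{primitive}. A variety satisfies the
\emph{$n$-construction principle} \cp{n} if it contains countably
generated free algebras $I$ and $L=I*F(\omega)$, with a set
$Z\subseteq I$ partitioned into $n$ infinite blocks, such that
\begin{itemize}
\item every subset of $Z$ that has finite intersection with at least
  one block is primitive in $L$, and
\item $Z$ is not primitive in $L$.
\end{itemize}
This is Definition~1.1 of \cite{ms}, where it is phrased in terms of
the free factors generated by subsets of $Z$. Merging two blocks shows
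that \cp{n+1} implies \cp{n}.

These principles isolate the algebra needed to build almost free
objects along ladder systems. An algebra of regular uncountable
cardinality $\kappa$ is \emph{almost free} if it is the union of a
continuous chain of $\kappa$ free subalgebras of smaller cardinality.
It is \emph{essentially non-free} if its free product with a free
algebra is never free. Eklof and Mekler \cite{em-cat} showed that
\cp{1} is equivalent to the existence of an essentially non-free
almost free algebra of cardinality $\aleph_1$. If $V=L$, it yields
such algebras in all regular uncountable cardinals that are not weakly
compact. The known constructions in ZFC use stronger principles for
larger cardinals; see \cite[Section~VII.3A]{em}. Mekler and Shelah
\cite{ms} proved that this cannot be avoided.

\begin{thm}[Mekler and Shelah]\label{con}
Relative to large cardinals, it is consistent that, for $n\geq1$, a
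variety has an essentially non-free almost free algebra of cardinality
$\aleph_n$ if and only if it satisfies \cp{n}.
\end{thm}

The theorem does not say whether the principles are different. Groups,
abelian groups, and modules over a ring that is not left perfect
satisfy all of them. Mekler and Shelah conjectured, in the
introduction of \cite{ms}, that \cp{n} never implies \cp{n+1}, and
they proved the first instance \cite[Theorem~2.1]{ms}.

\begin{thm}[Mekler and Shelah]\label{one}
Some variety satisfies \cp{1} and fails to satisfy \cp{2}.
\end{thm}

Their variety has infinitely many operations and is generated by
algebras in which every operation is a projection. They also showed
that no variety generated by such algebras satisfies \cp{2}, so
examples of that kind cannot separate the higher principles. To our
knowledge, the conjecture has remained open for every $n\geq2$. We
prove it for all $n$.

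\begin{thm}\label{main}
For every $n\geq1$ there is a variety $\scr V_n$, with two $(n+1)$-ary
operations, that satisfies \cp{n} but not \cp{n+1}.
\end{thm}

Thus, in the model of Theorem~\ref{con}, the variety $\scr V_n$ has an
essentially non-free almost free algebra of cardinality $\aleph_k$,
where $1\leq k<\omega$, exactly when $k\leq n$. In particular,
infinitely many different classes of cardinals can occur as the
essentially non-free spectra of varieties.

The design of the example loosely resembles a construction of Blass and
Shelah \cite{bs}. Their abelian group has relations
\[
y_{\delta,m}=(m+1)y_{\delta,m+1}+q_mx_\delta+x_{\eta(\delta,m)},
\]
which tie one distinguished generator $x_\delta$ to every rung of a
ladder. The obstruction to freeness at $\delta$ is a group of rank 2,
due to Fuchs and Loonstra \cite{fl}, whose subgroups of smaller rank
are free. This bound on the size of the obstruction lets them control
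\emph{all} non-free subgroups, by forcing each to involve the
distinguished generators. We use obstructions of size at most $n+1$ to
control all possible witnesses to a construction principle. There is
room in such an obstruction for a distinguished generator and one rung
from each of $n$ ladders, and this gives \cp{n}. But one place must
always go to a generator that is not a rung, and this will exclude
\cp{n+1}. The main task is to find a variety in which these
obstructions cannot be combined into larger ones.

We define $\scr V_n$ in Section~\ref{constr} and establish its
properties in Section~\ref{proofs}. The argument gives a description
of the primitive subsets of every free algebra in $\scr V_n$
(Theorem~\ref{crit}). At the end, we use this description and Fodor's
theorem to exhibit the almost free algebras of cardinalities
$\aleph_1,\dots,\aleph_n$. All these proofs are in ZFC.

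\section{Construction}\label{constr}

Our algebras are made from many-sorted relatives of the algebras of
J\'onsson and Tarski \cite{jt}, which are sets equipped with a pairing
bijection. Changing a basis by splitting and joining elements is
familiar in that setting from Higman \cite{hig}. The histories defined
below resemble the causal pasts in an unfolded Petri net \cite{npw}.
No results from these sources will be assumed.

\begin{notat}
Fix $n\geq1$. A \emph{type} over a set $V$ is a nonempty subset of $V$
with at most $n+1$ elements. The members of $V$ will be called
\emph{labels}.
\end{notat}

\begin{df}
A \emph{net} over $V$ consists of pairwise disjoint sets $P_v$, for
$v\in V$, and $Q_s$, for types $s$ over $V$, together with a bijection
\[
P_v\times Q_s\to P_v,\qquad (u,e)\mapsto u\cdot e,
\]
whenever $v\in s$. The elements $t$ of $P_v$ are \emph{points} with
label $\ell(t)=v$, and the elements of $Q_s$ are \emph{tokens} of type
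$s$.

A \emph{morphism} to a net over $V'$ consists of a map $f:V\to V'$ and
maps $P_v\to P'_{f(v)}$ and $Q_s\to Q'_{f[s]}$ that preserve products.
\end{df}

Informally, a token of type $s$ can be removed from any point whose
label is in $s$, and it can be attached to any such point.

\begin{df}\label{variety}
The \emph{algebra of a net} is its set of points with the following
two operations. Given points $a_0,\dots,a_n$, let $s$ be the set of
their labels, write $a_i=u_i\cdot e_i$ with $e_i\in Q_s$, and put
\[
\rho(a_0,\dots,a_n)=u_0,\qquad \sigma(a_0,\dots,a_n)=a_0\cdot e_1.
\]
Let $\scr V_n$ be the variety generated by the algebras of all nets.
\end{df}

Because the factorizations $a_i=u_i\cdot e_i$ are unique, a morphism
of nets restricts to a homomorphism of their algebras.

\begin{df}\label{NVE}
Let \scr E be a set of types over $V$. To build the net $N(V,\scr E)$,
start with one point $x_v$ of each label $v\in V$ and one token $e_s$
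of each type $s\in\scr E$. At each of $\omega$ stages, do the
following for the elements present at the beginning of that stage.
\begin{itemize}
\item For each point $t$ and each type $s\ni\ell(t)$ such that $t$ is
  not yet a product with a token of type $s$, adjoin a new point $u$
  of label $\ell(t)$ and a new token $e$ of type $s$, and set
  $u\cdot e=t$.
\item For each point $u$ and each token $e$ whose type contains
  $\ell(u)$, if $u\cdot e$ is not yet defined, adjoin a new point $t$
  of label $\ell(u)$, and set $u\cdot e=t$.
\end{itemize}
Let $A(V,\scr E)$ be the algebra of the resulting net.
\end{df}

Every required product and every required factorization is supplied
exactly once, so the result is a net. We name each new element by the
data that caused it to be adjoined. Then $N(V_0,\scr E_0)$ is included
in $N(V,\scr E)$ whenever $V_0\subseteq V$ and
$\scr E_0\subseteq\scr E$ is a set of types over $V_0$. Each element
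depends on only finitely many labels and initial tokens, so the
construction commutes with directed unions.

We need some terminology for comparing different ways of generating a
net. A \emph{relation} is a triple $(t,u,e)$ with $t=u\cdot e$. Its
label is that of $t$, its type is that of $e$, and its two
\emph{sides} are $\{t\}$ and $\{u,e\}$. An \emph{orientation}
designates, for every relation, one side as the \emph{inputs} and the
other as the \emph{outputs}. A \emph{backward sequence} is a sequence
$a_0,a_1,\dots$ in which, for each $i$, some relation has $a_i$ as an
output and $a_{i+1}$ as an input. The orientation is \emph{good} if
\begin{itemize}
\item no element is an output of two different relations, and
\item there is no infinite backward sequence.
\end{itemize}
The \emph{sources} are the elements that are not outputs of any
relation. A \emph{cut} is the set of sources of a good orientation.

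For a good orientation, the \emph{history} of an element $a$ is the
set of relations used by backward sequences starting at $a$. A source
\emph{occurs in} $a$ if it lies on such a sequence; we allow the
sequence consisting of $a$ alone. By K\"onig's lemma, the history of
$a$ is finite and only finitely many sources occur in $a$. At least
one source does.

The \emph{standard orientation} of $N(V,\scr E)$ directs each relation
toward the elements that were adjoined with it. It is good, and its
cut is
\[
C_0=\{x_v:v\in V\}\cup\{e_s:s\in\scr E\}.
\]

\begin{la}\label{extend}
Let $C$ be a cut in a net over $V$, let $N'$ be a net over $V'$, and
let $f:V\to V'$. Every map $C\to N'$ that sends $C\cap P_v$ into
$P'_{f(v)}$ and $C\cap Q_s$ into $Q'_{f[s]}$ extends uniquely to a
morphism with label map $f$.
\end{la}

\begin{proof}
Given images of the inputs of a relation, there is exactly one choice
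of images for its outputs that preserves the relation. Every element
outside $C$ is an output of exactly one relation. Since there is no
infinite backward sequence, these requirements define the extension by
well-founded recursion.
\end{proof}

\section{Proofs}\label{proofs}

We first identify the free algebras and their bases, and then
determine which sets extend to bases. Unless otherwise specified, we
work in $N(V,\scr E)$ for arbitrary $V$ and \scr E.

\subsection{$A(V,\emp)$ is free}\label{free}

We show that the $x_v$ form a basis of $A(V,\emp)$ in $\scr V_n$. Let
$B$ be the subalgebra that they generate. Call a token $e$
\emph{available} if $u\cdot e\in B$ for some point $u$.

Suppose $t=u\cdot e$, where $e$ has type $s$. Choose $v_1,\dots,v_n$,
with repetitions if necessary, so that $s=\{\ell(t),v_1,\dots,v_n\}$.
Then
\begin{equation}\label{remove}
u=\rho(t,x_{v_1},\dots,x_{v_n}).
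\end{equation}
So if $t\in B$, then $u\in B$ and $e$ is available.

Conversely, suppose $u\in B$ and $e$ is available, say
$t'=u'\cdot e\in B$. If $\ell(u)\neq\ell(t')$ or if $|s|=1$, we can
write $s=\{\ell(u),\ell(t'),v_2,\dots,v_n\}$, and then
\[
u\cdot e=\sigma(u,t',x_{v_2},\dots,x_{v_n})\in B.
\]
In the remaining case, choose $w\in s$ different from $\ell(u)$. Two
applications of the case just treated give first $x_w\cdot e\in B$ and
then $u\cdot e\in B$.

Induction on the stages in Definition~\ref{NVE} now shows that every
point is in $B$ and every token is available. By Lemma~\ref{extend},
every map from the $x_v$ into the algebra of a net extends to a
homomorphism. So any equation satisfied by distinct $x_v$ is an
identity of $\scr V_n$, and these generators form a basis.

\subsection{The points of a cut determine its numbers of tokens}

For each label $v$, form a graph on $P_v$ with one edge joining $t$ to
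$u$ for each relation $t=u\cdot e$ of label $v$. A good orientation
directs the edges so that each vertex has at most one incoming edge
and no path goes backward forever. Hence each component is a tree with
exactly one source, and its edges point away from that source.

For the standard orientation, the only source in $P_v$ is $x_v$. So
the graph is a single tree. It follows that every cut $C$ contains
exactly one point $y_v$ of label $v$. Moreover, on relations of label
$v$, the orientation belonging to $C$ differs from the standard one
precisely along the path from $x_v$ to $y_v$.

For a point $t\in P_v$ and a type $s$, follow the path from $x_v$ to
$t$. Count $+1$ for each step from $u\cdot e$ to $u$ with $e\in Q_s$,
and $-1$ for each step from $u$ to $u\cdot e$ with $e\in Q_s$. Call
the total $i_s(t)$. For fixed $t$, only finitely many types $s$ have
$i_s(t)\neq0$, and all of them contain $\ell(t)$. Also put
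$\varepsilon(s)=1$ for $s\in\scr E$ and $\varepsilon(s)=0$ otherwise.

\begin{la}\label{count}
If $C$ is a cut with points $y_v$, then, for every type $s$,
\[
|C\cap Q_s|=\varepsilon(s)+\sum_{v\in s}i_s(y_v).
\]
In particular, $C$ has only finitely many tokens of each type.
\end{la}

\begin{proof}
For $e\in Q_s$, let $o_0(e)$ and $o(e)$ be the numbers of relations
having $e$ as an output in the standard orientation and in that of
$C$, respectively. Then $1-o_0$ and $1-o$ are the characteristic
functions of $C_0\cap Q_s$ and $C\cap Q_s$.

The reversed relations of type $s$ are those on the paths from $x_v$
to $y_v$ for $v\in s$, so there are finitely many. Reversing a step
counted as $+1$ changes its token from an output to an input, and
reversing a step counted as $-1$ does the opposite. Thus $o_0-o$ has
finite support, and its sum is $\sum_{v\in s}i_s(y_v)$. Finally,
$|C_0\cap Q_s|=\varepsilon(s)$.
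\end{proof}

\subsection{Bases are the cuts without tokens}

\begin{la}\label{bases}
A set $Y$ of points is a basis of $A(V,\scr E)$ if and only if it is a
cut in $N(V,\scr E)$.
\end{la}

\begin{proof}
If $Y$ is a cut, it has one point $y_v$ of each label.
Lemma~\ref{extend} gives morphisms in both directions between
$N(V,\emp)$ and $N(V,\scr E)$ that match $x_v$ with $y_v$. By
uniqueness, they are mutually inverse. So $Y$ is a basis by
Subsection~\ref{free}.

Conversely, let $Y$ be a basis. There is a morphism
$\theta:N(Y,\emp)\to N(V,\scr E)$ that sends each generator $x_y$ to
$y$ and has label map $y\mapsto\ell(y)$. It is bijective on points, so
its label map is onto $V$.

To see that the label map is one-to-one, consider the net over
$\{0,1\}$ in which all the sets $P_v$ and $Q_s$ are singletons. Its
algebra has two elements, and both operations return their first
argument. Equation~\eqref{remove} holds in $N(V,\scr E)$, and the
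graph on each $P_v$ is connected. So every homomorphism from
$A(V,\scr E)$ to this two-element algebra is constant on each $P_v$.
Distinct members of a basis can be separated by such a homomorphism,
and therefore they have distinct labels.

Thus $\theta$ matches the labels, the types, and the corresponding
nonempty sets of points bijectively. Since it commutes with the
bijections $P_v\times Q_s\to P_v$, it is also bijective on the tokens
of each type. Hence it is an isomorphism of nets, and it carries the
standard cut of $N(Y,\emp)$ to $Y$.
\end{proof}

The next lemma turns cuts into bases by disposing of their tokens.

\begin{la}\label{attach}
Let $C$ be a cut with points $y_v$. Suppose each token in $C$ is
assigned to a label in its type, with only finitely many assigned to
any one label. Multiply each $y_v$ successively by the tokens assigned
to $v$. The resulting points form a basis of $A(V,\scr E)$.
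\end{la}

\begin{proof}
Let $e_1,\dots,e_k$ be the tokens assigned to $v$, and put $u_0=y_v$
and $u_j=u_{j-1}\cdot e_j$. In the orientation of $C$, the token $e_j$
is a source, so the output of this relation is $u_j$. Reverse these
relations, for all $v$ at once.

Now $u_{j-1}$ and $e_j$ are outputs only of the $j$th relation, and
$u_k$ is a source. A backward sequence that uses one of these reversed
relations must continue through the later $u_j$ and cannot go beyond
$u_k$. The new orientation is therefore good, and its sources are the
points described in the lemma. Apply Lemma~\ref{bases}.
\end{proof}

\subsection{Subsets of cuts are recognized by pairs and finiteness}

The following lemma is what prevents the formation of large
obstructions. Occurrence in its statement refers to the standard
orientation.

\begin{la}\label{pairs}
A set $Z$ of points is included in a cut if and only if
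\begin{itemize}
\item[(a)] every subset of $Z$ with at most two elements is included
  in a cut, and
\item[(b)] every member of $C_0$ occurs in only finitely many members
  of $Z$.
\end{itemize}
\end{la}

\begin{proof}
Histories, inputs, and outputs are taken in the standard orientation
unless they are called new.

Consider any cut $C$, with its new orientation, and let $\Delta$ be
the set of relations that it reverses. An input of a relation in
$\Delta$ is a new output of that relation. Consequently,
\begin{itemize}
\item[$(*)$] no two relations in $\Delta$ share an input, and no
  member of $C$ is an input of a relation in $\Delta$.
\end{itemize}
An output of an unreversed relation is still a new output of it, so it
can be neither a member of $C$ nor an input of a relation in $\Delta$.
By induction along backward sequences, the history of each $z\in C$ is
included in $\Delta$.

If $c\in C_0$ occurs in $z\in C$, then a backward sequence from $z$ to
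$c$ uses only reversed relations. So $z$ occurs in $c$ with respect to
the new orientation. For fixed $c$, there are only finitely many such
$z$. This proves the necessity of (b), and that of (a) is clear.

Now assume (a) and (b), and let $\Delta$ be the union of the histories
of the members of $Z$. Apply the preceding observations to the cuts
provided by (a). They show that $(*)$ holds for this $\Delta$, with
$Z$ in place of $C$. Form a new orientation by reversing the relations
in $\Delta$. Because $\Delta$ is a union of histories, an output of a
relation outside $\Delta$ is neither in $Z$ nor an input of a relation
in $\Delta$. Together with $(*)$, this shows that no element is a new
output of two relations and that all members of $Z$ are new sources.

It remains to exclude an infinite new backward sequence
$a_0,a_1,\dots$. Let $r_i$ be the relation used to pass from $a_i$ to
$a_{i+1}$. Some $r_k$ is in $\Delta$, since the standard orientation
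is good. If $r_i\in\Delta$, then $a_{i+1}$ is a standard output of
$r_i$. It is therefore not an output of any unreversed relation, and
so $r_{i+1}\in\Delta$.

Thus, for all $i\geq k$, the relation $r_i$ belongs to $\Delta$ and
has standard input $a_i$ and standard output $a_{i+1}$. These
relations are distinct, since the standard orientation has no cycles.
Choose $c\in C_0$ occurring in $a_k$. Then $c$ occurs in every
$z\in Z$ whose history contains an $r_i$ with $i\geq k$. By (b), all
these $r_i$ lie in finitely many histories. This is impossible,
because histories are finite.
\end{proof}

\subsection{Primitive sets are recognized by choice functions}

For a set $Z$ of points with distinct labels, put
\[
d_Z(s)=\varepsilon(s)+\sum_{z\in Z}i_s(z),\qquad
\scr D(Z)=\{s:d_Z(s)\neq0\}.
\]
Notice that $d_Z(s)$ depends only on the members of $Z$ whose labels
are in $s$. A \emph{choice function} for a family of types selects a
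member of each type in the family. It \emph{avoids} $J$ if none of its
values is in $J$.

\begin{thm}\label{crit}
A set $Z$ is primitive in $A(V,\scr E)$ if and only if it is included
in a cut and $\scr D(Z)$ has a finite-to-one choice function avoiding
$\ell[Z]$.
\end{thm}

\begin{proof}
If $C$ is a cut that includes $Z$ and has points $y_v$, then
Lemma~\ref{count} reads
\begin{equation}\label{balance}
|C\cap Q_s|=d_Z(s)+\sum_{v\in s-\ell[Z]}i_s(y_v).
\end{equation}
If $Z$ is primitive, Lemma~\ref{bases} lets us take $C$ without
tokens. For each $s\in\scr D(Z)$, we can then choose $v\in s-\ell[Z]$
with $i_s(y_v)\neq0$. Each $v$ is eligible for only finitely many $s$,
so the choice function is finite-to-one.

Conversely, suppose we have a cut $C\supseteq Z$ and a choice function
$\tau$ as in the theorem. Consider a type $s$ with
$C\cap Q_s\neq\emp$. If $s\in\scr D(Z)$, assign all tokens in
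$C\cap Q_s$ to $\tau(s)$. Otherwise, \eqref{balance} gives some
$v\in s-\ell[Z]$ with $i_s(y_v)\neq0$, and we assign them to $v$. Each
label receives tokens of only finitely many types, and finitely many
of each type. Labels in $\ell[Z]$ receive none. So the basis given by
Lemma~\ref{attach} includes $Z$.
\end{proof}

\begin{cor}\label{gens}
For $J\subseteq V$, the set $\{x_v:v\in J\}$ is primitive in
$A(V,\scr E)$ if and only if \scr E has a finite-to-one choice
function avoiding $J$. In particular, $A(V,\scr E)$ is free if and
only if \scr E has a finite-to-one choice function.
\end{cor}

\begin{proof}
The set is included in $C_0$, and $i_s(x_v)=0$ for all $s$ and $v$.
For the second assertion, take $J=\emp$.
\end{proof}

\subsection{$\scr V_n$ satisfies \cp{n}}

Let $V$ consist of a distinguished label $b$, the pairs $(k,m)$ with
$1\leq k\leq n$ and $m\in\omega$, and a countably infinite set $V'$ of
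additional labels. Let \scr E consist of the types
\[
s_m=\{b,(1,m),\dots,(n,m)\}\qquad(m\in\omega),
\]
and put $L=A(V,\scr E)$. Let $Z$ be the set of all $x_{(k,m)}$,
partitioned into $n$ blocks according to the value of $k$.

By Lemma~\ref{attach}, we get a basis of $L$ from the $x_v$ by
replacing each $x_{(1,m)}$ with $x_{(1,m)}\cdot e_{s_m}$. Let $I$ be
generated by the members of this basis whose labels are outside $V'$.
Then $I$ is free and $L=I*F(\omega)$. Equation~\eqref{remove} shows
that $x_{(1,m)}\in I$, so $Z\subseteq I$.

Suppose $Z'\subseteq Z$ has finite intersection with the $k$th block.
From $s_m$, choose $(k,m)$ if $x_{(k,m)}\notin Z'$, and choose $b$
otherwise. This choice function is finite-to-one and avoids
$\ell[Z']$, so $Z'$ is primitive by Corollary~\ref{gens}. On the other
hand, a choice function avoiding $\ell[Z]$ must select $b$ from every
$s_m$. By the same corollary, $Z$ is not primitive.

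\subsection{$\scr V_n$ does not satisfy \cp{n+1}}

Let $L$ be any free algebra in $\scr V_n$. By Subsection~\ref{free},
we may take $L=A(V,\emp)$. Let $Z\subseteq L$ be partitioned into
blocks $Z_0,\dots,Z_n$. Assume that all finite subsets of $Z$ and all
the sets $Z-Z_k$ are primitive, as they would be in a witness to
\cp{n+1}. We shall prove that $Z$ is primitive.

Condition (a) of Lemma~\ref{pairs} holds for $Z$ because its finite
subsets are primitive. Condition (b) holds for each $Z-Z_k$. Since
there are at least two blocks, these finitely many sets cover $Z$, and
so (b) holds for $Z$. Hence $Z$ is included in a cut. In particular,
its members have distinct labels.

Consider any $s\in\scr D(Z)$, and let
\[
Z(s)=\{z\in Z:\ell(z)\in s\}.
\]
This set is finite and hence primitive, and
$d_{Z(s)}(s)=d_Z(s)\neq0$. By Theorem~\ref{crit}, some member of $s$
is not the label of a member of $Z(s)$. Therefore
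\[
|Z(s)|\leq|s|-1\leq n.
\]
As there are $n+1$ blocks, we can fix $k(s)$ such that $Z(s)$ is
disjoint from $Z_{k(s)}$. Deleting that block does not change
$d_Z(s)$, so $s\in\scr D(Z-Z_{k(s)})$.

For each $k\leq n$, Theorem~\ref{crit} provides a finite-to-one choice
function $\tau_k$ for $\scr D(Z-Z_k)$ that avoids $\ell[Z-Z_k]$.
Define
\[
\tau(s)=\tau_{k(s)}(s)\qquad(s\in\scr D(Z)).
\]
This function is finite-to-one, being assembled from finitely many
finite-to-one functions. The value $\tau(s)$ is outside
$\ell[Z-Z_{k(s)}]$ by the choice of $\tau_{k(s)}$, and it is outside
$\ell[Z_{k(s)}]$ because it belongs to $s$. Thus $\tau$ avoids
$\ell[Z]$, and $Z$ is primitive by Theorem~\ref{crit}. This completes
the proof of Theorem~\ref{main}.

\subsection{$\scr V_n$ has almost free algebras up to $\aleph_n$}

Finally, we exhibit essentially non-free almost free algebras in
$\scr V_n$ of cardinality $\aleph_k$ for $1\leq k\leq n$. Their
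existence also follows from \cp{n} by the general construction quoted
in \cite[Theorem~1.1]{ms}. Here Corollary~\ref{gens} reduces the
matter to the classical stepping-up argument of \cite{ek}.

\begin{la}\label{ladder}
For every $k<\omega$, there is an indexed family
\sq{s_\xi:\xi<\omega_k} of sets of size $k+1$ that has no
finite-to-one choice function, although every subfamily with fewer
than $\aleph_k$ indices has one. For $k\geq1$, the sets can be taken
distinct.
\end{la}

\begin{proof}
For $k=0$, repeat one singleton $\omega$ times. Given the family for
$k$, let $S$ be the stationary set of ordinals below $\omega_{k+1}$ of
cofinality $\omega_k$. For $\delta\in S$, choose a strictly increasing
ladder \sq{\eta(\delta,\xi):\xi<\omega_k} cofinal in $\delta$.
Regarding ordered pairs as different from ordinals, form the distinct
sets
\[
s_{\delta,\xi}=(\{\delta\}\times s_\xi)\cup\{\eta(\delta,\xi)\}
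\qquad(\delta\in S,\ \xi<\omega_k).
\]
By the induction hypothesis, a finite-to-one choice function would
have to select $\eta(\delta,\xi)$ for at least one $\xi$ for each
$\delta$. By Fodor's theorem, it would then select the same ordinal
for stationarily many $\delta$, a contradiction.

A subfamily of size at most $\aleph_k$ involves ordinals $\delta$ that
can be listed in order type at most $\omega_k$. Two different ladders
share fewer than $\aleph_k$ points. By regularity, each ladder in the
list has fewer than $\aleph_k$ points on earlier ladders. Choose
$\eta(\delta,\xi)$ from $s_{\delta,\xi}$ whenever it is on no earlier
ladder. For the remaining $\xi$, use the induction hypothesis to
choose from $\{\delta\}\times s_\xi$, separately for each $\delta$.
The resulting function is finite-to-one.
\end{proof}

Fix $k$ with $1\leq k\leq n$, let \scr E be the family from the lemma,
and let $V=\bigcup\scr E$. The members of \scr E are types over $V$,
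and both $V$ and $A(V,\scr E)$ have cardinality $\aleph_k$. Write $V$
as the union of a continuous chain of nonempty sets $V_\nu$, for
$\nu<\omega_k$, of smaller cardinality. Let $\scr E_\nu$ consist of
the members of \scr E included in $V_\nu$. The algebras
$A(V_\nu,\scr E_\nu)$ have cardinality less than $\aleph_k$ and form a
continuous chain with union $A(V,\scr E)$. They are free by
Corollary~\ref{gens} and Lemma~\ref{ladder}, so $A(V,\scr E)$ is
almost free.

For any set $V'$ disjoint from $V$, we have
\[
A(V\cup V',\scr E)=A(V,\scr E)*A(V',\emp).
\]
Indeed, with a finite subfamily in place of \scr E, this follows by
comparing the bases given by Lemma~\ref{attach}, and it passes to the
directed union. The left side is not free, by Corollary~\ref{gens}.
Hence $A(V,\scr E)$ is essentially non-free.

\end{document}
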